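\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb{D}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\U}{\mathfrak{U}}
\newcommand{\sem}[1]{[\![#1]\!]}
\newcommand{\Fra}{Fra\"iss\'e}
\newcommand{\para}[1]{\medskip\noindent\textbf{#1.}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title[The representation theorem for nominal automata]{A short proof of the representation theorem for automata in nominal sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Boja\'nczyk, Klin and Lasota showed that, in a well-behaved \Fra{} symmetry, orbit finite nominal sets have finite representations, and deterministic orbit finite automata are isomorphic to register automata with local symmetries. We give a short, self-contained proof, in which each representation is obtained by comparing the stabilizers of two elements. We also show that the result on automata holds exactly when the symmetry admits least supports.
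\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We consider automata that read words over an infinite set $\D$ of data values. They can inspect these values only through some fixed relations, such as equality, a total order, or the edges of a graph. Let $G$ be the group of permutations of $\D$ that respect the relations. A deterministic automaton can then be described in two ways.
\begin{itemize}
\item \emph{Abstractly.} The group $G$ acts on the states with finitely many orbits, each state depends on finitely many data values, and the transition function commutes with the action. This is a \emph{$G$-DFA}.
\item \emph{Concretely.} There are finitely many control states. Each has a finite structure of registers, whose contents are known only up to a group of local symmetries. A finite table says how the registers are updated. This is a \emph{\Fra{} automaton}.
\end{itemize}
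The work of Boja\'nczyk, Klin and Lasota~\cite{BKL14} culminates in the theorem that the two descriptions agree. We state it together with the representation results and the Myhill--Nerode theorem that accompany it. All notions are defined below, and the numbers in brackets refer to~\cite{BKL14}.

\begin{thm}\label{thm:main}
The following hold in every well-behaved \Fra{} symmetry.
\begin{enumerate}
\item[(a)] The single-orbit nominal sets are, up to isomorphism, the sets $\sem{A,S}$ given by a finite structure $A$ and a group $S\leq\Aut(A)$. \textup{[Prop.~10.7]}
\item[(b)] Equivariant functions $\sem{A,S}\to\sem{B,T}$ correspond bijectively to classes $Tu$ of embeddings $u:B\to A$ with $uS\subseteq Tu$. Together with \textup{(a)}, this is an equivalence of categories. \textup{[Prop.~10.8, Thm.~10.9]}
\item[(c)] The product $\sem{A,S}\times\sem{B,T}$ is isomorphic to a finite disjoint union of sets $\sem{C,S\Cup T}$, one for each equivalence class of amalgams $C$ of $A$ and $B$. \textup{[Thm.~10.10]}
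\item[(d)] Every reachable $G$-DFA over $\D$ is isomorphic to a \Fra{} automaton. \textup{[Thm.~11.2]}
\item[(e)] An equivariant language over $\D$ is recognized by a $G$-DFA iff it is recognized by a \Fra{} automaton, iff its Myhill--Nerode quotient is orbit finite. \textup{[Thm.~5.2, Cor.~11.3]}
\end{enumerate}
\end{thm}

\subsection{Contribution}

We give a simpler proof of Theorem~\ref{thm:main}, which uses no result of~\cite{BKL14}.

\para{One argument for all representations}
The original proof passes through three representations in turn: by open subgroups, by supports, and by structures. It then builds the isomorphism in~(c) explicitly, and verifies that the outcome is independent of several choices. Part~(d) is derived from (a), (b) and~(c).

We use only the last of the three representations. The starting point is that the group $S$ is itself an element of $\sem{A,S}$, and that $\pi\in G$ fixes this element exactly when $\pi|_A\in S$. To recognize an orbit, or to define a function on it, one then only needs to compare stabilizers. In particular, no map has to be constructed for~(c), and no choices have to be checked.

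\para{Automata without the product theorem}
We prove~(d) without (b) or~(c). The control states are orbit representatives, their registers are their least supports, and the transition table is read off the transition function. The whole argument consists of Lemma~\ref{lem:extension}, Proposition~\ref{prop:orbits}, Lemma~\ref{lem:annotations} and Theorem~\ref{thm:automata}.

\para{Exact assumptions}
Being well-behaved means having least supports and being fungible. In our proof, (a), (d) and~(e) use only least supports, the bijection in~(b) uses only fungibility, and (c) uses neither. Reachability is not needed. We also prove two converses: (d) implies least supports, and (b) implies fungibility.

\subsection{Background}

We indicate which ingredients come from earlier work.

\para{Nominal sets and named sets}
Nominal sets entered computer science through the work of Gabbay and Pitts~\cite{GP02}, and local symmetries of registers through history-dependent automata~\cite{P99}. For data with equality only, (a) and~(b) are due to Gadducci, Miculan and Montanari~\cite{GMM06} and to Staton~\cite{Sta07}; products were described in~\cite{CKM10}. The general setting was introduced in~\cite{BKL11,BKL14}, and Ochremiak~\cite{Och14} extended the representation to data with algebraic structure.

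\para{Shorter proofs of special cases}
The closest earlier treatment is in Boja\'nczyk's book~\cite[Ch.~6]{Boj19}. For data with equality, it proves~(a) directly from least supports, and converts automata to register automata that recognize the same language. Sets, functions and products also have simple descriptions when local symmetries are trivial. This is the case for ordered data~\cite{VMR19}, and for the strong nominal sets used by Fujinami~\cite{Fuj26}. Local symmetries cannot be avoided in~(d), however, since it asserts an isomorphism and applies to minimal automata.

\para{Borrowed ideas}
Lemma~\ref{lem:extension} is the orbit-stabilizer principle, also used in~\cite[Sec.~8]{BKL14}. We claim no novelty for the argument in Proposition~\ref{prop:orbits}, which is the core of~\cite[Prop.~9.12]{BKL14} and is close to the one in~\cite{Boj19}. Fungibility is applied as in~\cite[Lem.~9.8(3)]{BKL14}. In the absence of local symmetries, the correspondence between orbits of a product and amalgams is standard; see e.g.~\cite{HS22}. The automaton of residuals is classical~\cite{Brz64}, and has been used in the nominal setting before~\cite{MS19}. What we add is the direct treatment of products and transitions in the presence of local symmetries, and the converses.

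\subsection{Structure of the paper}

Section~\ref{sec:actions} contains the definitions and the basic lemma. Section~\ref{sec:repr} is about sets, and proves (a)--(c). Section~\ref{sec:automata} is about automata, and proves (d) and~(e); from Section~\ref{sec:repr} it needs only Section~\ref{sec:orbits}. The converses are in Section~\ref{sec:necessity}, which is not part of the proof of Theorem~\ref{thm:main}.

\section{Group actions and \Fra{} symmetries}\label{sec:actions}

Functions are composed from left to right: $uv$ means first $u$, then $v$.

\para{\Fra{} symmetries}
Fix a countable structure $\U$ over a finite relational signature, with carrier $\D$ and automorphism group $G$. Let $\KK$ be the class of finite structures that embed into $\U$. We identify a finite subset of $\D$ with the substructure it induces. We assume that $\U$ is \emph{homogeneous}, that is:
\begin{equation}\tag{H}\label{H}
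\text{for finite } A\subseteq\D,\text{ every embedding } A\to\U \text{ is } \pi|_A \text{ for some } \pi\in G.
\end{equation}
In other words, $\U$ is the \Fra{} limit of $\KK$~\cite{Hod97}, and $(\D,G)$ is a \emph{\Fra{} symmetry}.

\para{Group actions}
A \emph{$G$-set} is a set with a right action of $G$. The action on $\D$ is $d\cdot\pi=\pi(d)$, and actions extend pointwise to tuples, words and subsets. An element $x$ has an \emph{orbit} $x\cdot G$ and a \emph{stabilizer} $G_x=\{\pi\in G: x\cdot\pi=x\}$. A $G$-set with finitely many orbits is \emph{orbit finite}. A subset is \emph{equivariant} if it is a union of orbits, and a function $f$ is \emph{equivariant} if $f(x\cdot\pi)=f(x)\cdot\pi$ for all $x$ and $\pi$.

\begin{lem}\label{lem:extension}
Let $X,Y$ be $G$-sets. Choose one element $x_k$ in each orbit of $X$, and elements $y_k\in Y$. An equivariant function $X\to Y$ with $x_k\mapsto y_k$ for all $k$ exists iff $G_{x_k}\subseteq G_{y_k}$ for all $k$, and it is then unique. In particular, if $G_x=G_y$ then $x\cdot\pi\mapsto y\cdot\pi$ is an isomorphism between the orbits of $x$ and $y$.
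\end{lem}
\begin{proof}
The only candidate is $x_k\cdot\pi\mapsto y_k\cdot\pi$. It is well defined iff $\pi\rho^{-1}\in G_{x_k}$ always implies $\pi\rho^{-1}\in G_{y_k}$. In the last claim, exchanging $x$ and $y$ gives the inverse.
\end{proof}

\para{Supports}
A set $C\subseteq\D$ \emph{supports} $x$ if every $\pi\in G$ that fixes $C$ pointwise fixes $x$. A $G$-set is \emph{nominal} if all its elements have finite supports.

\begin{defi}
The symmetry \emph{admits least supports} if every element $x$ of every nominal set has a finite support $\supp(x)$ contained in all its finite supports. A finite set $C\subseteq\D$ is \emph{fungible} if, for each $c\in C$, some $\pi\in G$ moves $c$ and fixes $C\setminus\{c\}$ pointwise. The symmetry is \emph{fungible} if all finite subsets of $\D$ are. It is \emph{well-behaved} if it admits least supports and is fungible.
\end{defi}

A permutation $\rho$ fixes $\pi(C)$ pointwise iff $\pi\rho\pi^{-1}$ fixes $C$ pointwise, and it fixes $x\cdot\pi$ iff $\pi\rho\pi^{-1}$ fixes $x$. Thus $C$ supports $x$ iff $\pi(C)$ supports $x\cdot\pi$. When least supports exist, this gives
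\begin{equation}\label{eq:supp}
\supp(x\cdot\pi)=\pi(\supp(x)).
\end{equation}

\section{Structure representations}\label{sec:repr}

\subsection{Orbits}\label{sec:orbits}

\begin{defi}
A \emph{structure representation} consists of a \emph{shape} $A\in\KK$ and a \emph{local symmetry} $S\leq\Aut(A)$. For an embedding $u$ of $A$ into any structure, its \emph{class} is $Su=\{\sigma u:\sigma\in S\}$. The representation denotes the $G$-set
\[
\sem{A,S}=\{Su : u \text{ is an embedding } A\to\U\},\qquad (Su)\cdot\pi=S(u\pi).
\]
\end{defi}

Note that $Su=Sv$ iff $u\in Sv$. All embeddings in $Su$ have the same image $u(A)$, which we call the \emph{content} of $Su$. The content supports $Su$, so $\sem{A,S}$ is nominal.

Renaming the elements of a shape changes nothing, so we assume that $A\subseteq\D$. Then $S$ is an element of $\sem{A,S}$, namely the class of the inclusion map. Since $S\cdot\pi=S(\pi|_A)$, the orbit of this element is all of $\sem{A,S}$ by~\eqref{H}, and its stabilizer is given by
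\begin{equation}\label{eq:stab}
S\cdot\pi=S\iff\pi|_A\in S.
\end{equation}
So $\sem{A,S}$ is a single-orbit nominal set. The following converse completes the proof of Theorem~\ref{thm:main}(a).

\begin{prop}\label{prop:orbits}
Assume least supports, and let $x$ be an element of a nominal set. Put $A=\supp(x)$ and $S=\{\rho|_A:\rho\in G_x\}$. Then $S\leq\Aut(A)$, and there is an isomorphism $x\cdot G\to\sem{A,S}$ that maps $x$ to $S$.
\end{prop}
\begin{proof}
By~\eqref{eq:supp}, each $\rho\in G_x$ maps $A$ onto itself, so $S\leq\Aut(A)$. If $\pi$ agrees on $A$ with some $\rho\in G_x$, then $\pi\rho^{-1}$ fixes $A$ pointwise, hence fixes $x$, and so $\pi\in G_x$. Thus $\pi|_A\in S$ iff $\pi\in G_x$. By~\eqref{eq:stab}, the elements $S$ and $x$ have the same stabilizer, and Lemma~\ref{lem:extension} applies.
\end{proof}

\subsection{Equivariant functions}

\begin{prop}\label{prop:functions}
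Assume fungibility. Equivariant functions $\sem{A,S}\to\sem{B,T}$ correspond bijectively to classes $Tu$ of embeddings $u:B\to A$ with $uS\subseteq Tu$. The class $Tu$ corresponds to the function $Sv\mapsto Tuv$.
\end{prop}
\begin{proof}
By Lemma~\ref{lem:extension}, such a function has the form $S\cdot\pi\mapsto (Tu)\cdot\pi$, where $Tu\in\sem{B,T}$ is an arbitrary element fixed by the stabilizer of $S$. Any such element satisfies $u(B)\subseteq A$. Otherwise some $\pi$ moves a value $c\in u(B)\setminus A$ and fixes the other values in $A\cup u(B)$; this $\pi$ fixes $S$ but changes the content of $Tu$.

By \eqref{eq:stab} and~\eqref{H}, the restrictions to $A$ of the permutations that fix $S$ are exactly the elements of $S$. So for $u:B\to A$, the stabilizer of $S$ fixes $Tu$ iff $Tu\sigma=Tu$ for all $\sigma\in S$, that is, iff $uS\subseteq Tu$.
\end{proof}

The formula $Sv\mapsto Tuv$ shows that identity embeddings give identity functions, and that composing embeddings corresponds to composing functions. So in a well-behaved symmetry, $\sem{-}$ is a full and faithful functor from representations and classes of embeddings to single-orbit nominal sets. By Proposition~\ref{prop:orbits} it is an equivalence of categories, which proves Theorem~\ref{thm:main}(b).

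\begin{rem}
The same proofs give the version for an arbitrary permutation group $G$ on $\D$ with least supports, where shapes are fungible sets~\cite[Thm.~9.17]{BKL14}. Read ``embedding'' and ``automorphism'' as ``restriction of an element of $G$'', so that \eqref{H} holds by definition. A least support is fungible, as otherwise some value could be removed from it. Conversely, a fungible shape $B$ is the least support of $T$: for $c\in B\setminus\supp(T)$, a permutation that moves $c$ and fixes the rest of $B$ would fix $T$ but change its content. The inclusion needed in Proposition~\ref{prop:functions} then follows from $u(B)=\supp(Tu)\subseteq A$.
\end{rem}

\subsection{Cartesian products}

Fix representations $(A,S)$ and $(B,T)$.

\begin{defi}
An \emph{amalgam} is a structure $C\in\KK$ with embeddings $i:A\to C$ and $j:B\to C$ whose images cover $C$. An \emph{equivalence} from $(C,i,j)$ to $(C',i',j')$ is an isomorphism $m:C\to C'$ with $im\in Si'$ and $jm\in Tj'$. The group of equivalences from a given amalgam to itself is denoted by $S\Cup T$.
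\end{defi}

In~\cite{BKL14}, an amalgam is recorded as a partial isomorphism between $A$ and $B$ and a structure on their glued union. The group $S^{op}\times T$ acts on these records by changing $i$ and $j$ within their classes, so its orbits are our equivalence classes. There are finitely many, because $|C|\leq|A|+|B|$ and the signature is finite. If membership in $\KK$ is decidable, they and their groups can be computed by exhaustive search.

\begin{thm}\label{thm:products}
In every \Fra{} symmetry,
\[
\sem{A,S}\times\sem{B,T}\ \cong\ \coprod_{(C,i,j)}\sem{C,S\Cup T},
\]
where the union has one amalgam from each equivalence class.
\end{thm}
\begin{proof}
We may assume that amalgams satisfy $C\subseteq\D$. Each then gives an element $(Si,Tj)$ of the product, and every element arises in this way, with $C=i(A)\cup j(B)$. For two amalgams and $\pi\in G$,
\begin{align*}
(Si,Tj)\cdot\pi=(Si',Tj')
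&\iff i\pi\in Si'\ \text{ and }\ j\pi\in Tj'\\
&\iff \pi|_C \text{ is an equivalence from } (C,i,j) \text{ to } (C',i',j'),
\end{align*}
since the middle condition forces $\pi(C)=C'$. By~\eqref{H}, every equivalence has the form $\pi|_C$. Hence orbits of the product correspond to equivalence classes of amalgams. Now take the two amalgams to be equal. The display and~\eqref{eq:stab} show that $(Si,Tj)$ has the same stabilizer as the element $S\Cup T$ of $\sem{C,S\Cup T}$. By Lemma~\ref{lem:extension}, its orbit is isomorphic to $\sem{C,S\Cup T}$.
\end{proof}

This proves Theorem~\ref{thm:main}(c).

\section{\Fra{} automata}\label{sec:automata}

A \emph{deterministic $G$-automaton} over an orbit finite $G$-set $\Sigma$ has a $G$-set $Q$ of states, an initial state fixed by $G$, an equivariant set of accepting states, and an equivariant transition function $\delta:Q\times\Sigma\to Q$. Acceptance and reachability have their usual meaning. The automaton is a \emph{$G$-DFA} if $Q$ and $\Sigma$ are orbit finite and nominal. An \emph{isomorphism} of automata is an equivariant bijection of states that matches the initial states, the accepting states and the transitions.

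\subsection{Symbolic transitions}

An \emph{annotation} of $(A,S)$ is a structure $A^*=A\cup\{*\}$ in $\KK$ that has $A$ as a substructure and a distinguished element $*$, which may or may not belong to $A$. It describes how an input letter relates to the registers. An \emph{equivalence} of annotations is an isomorphism that maps $*$ to $*$ and restricts on $A$ to an element of $S$. We select one annotation from each of the finitely many equivalence classes. Its local symmetry $S^*$ is the group of its equivalences with itself.\footnote{When $*\notin A$, this retains only those elements of $S$ that respect the relations between $A$ and $*$. The informal description in~\cite[Sec.~11]{BKL14} leaves this out, but it is what Theorem~10.10 there prescribes.}

\begin{defi}
A \emph{\Fra{} automaton} has:
\begin{itemize}
\item finitely many control states $q$, each with a representation $(A_q,S_q)$;
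\item an initial control state with empty shape, and a set of accepting control states;
\item for each $q$ and each selected annotation $A^*$ of $(A_q,S_q)$, a \emph{symbolic transition} $(p,u)$, where $p$ is a control state and $u:A_p\to A^*$ is an embedding with $uS^*\subseteq S_pu$.
\end{itemize}
\end{defi}

Its \emph{configurations} form the nominal set $X=\coprod_q\sem{A_q,S_q}$. When we write $S_qv$ for a configuration, the subscript also records the summand. A configuration is initial or accepting if its control state is. A symbolic transition $(p,u)$ for $q$ and $A^*$ stands for the transitions
\begin{equation}\label{eq:step}
\delta_s\bigl(S_q(\eta|_{A_q}),\ \eta(*)\bigr)=S_pu\eta
\qquad\text{for all embeddings }\eta:A^*\to\U.
\end{equation}

\begin{exa}
Let $\U$ be the random graph, and let $A$ consist of two non-adjacent vertices $a,b$, which $S$ may swap. There are four annotations up to equivalence: either $*=a$, or $*$ is a new vertex adjacent to neither register, to $a$ only, or to both. The swap survives in $S^*$ in the second and fourth cases. So a transition that keeps only the register $a$ is allowed in the first and third cases, and forbidden in the others.
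\end{exa}

We check that \eqref{eq:step} defines a function. As before, let $A_q\subseteq\D$. Every $d\in\D$ gives an annotation $A_q\cup\{d\}$, with $d$ as the distinguished element. Every annotation has this form after renaming $*$: embed it into $\U$, and use~\eqref{H} to move the copy of $A_q$ back to its place. So we assume that the selected annotations have this form.

\begin{lem}\label{lem:annotations}
\leavevmode
\begin{enumerate}
\item Each orbit of $X\times\D$ contains exactly one pair $(S_q,d)$ such that $A_q\cup\{d\}$ is a selected annotation.
\item For such a pair, an embedding $u:A_p\to A_q\cup\{d\}$ satisfies $uS^*\subseteq S_pu$ iff the stabilizer of $(S_q,d)$ fixes $S_pu$.
\end{enumerate}
\end{lem}
\begin{proof}
Each orbit contains a pair of the form $(S_q,d)$, for a unique $q$. By~\eqref{eq:stab},
\[
(S_q,d)\cdot\pi=(S_q,d')\iff \pi \text{ restricts to an equivalence } A_q\cup\{d\}\to A_q\cup\{d'\}.
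\]
By~\eqref{H}, every equivalence is such a restriction, which gives~(1). For $d=d'$ we find that $S^*$ consists of the restrictions of the permutations that fix $(S_q,d)$. These fix $S_pu$ iff $S_pu\sigma=S_pu$ for all $\sigma\in S^*$, which gives~(2).
\end{proof}

By Lemmas \ref{lem:annotations} and~\ref{lem:extension}, there is a unique equivariant function $\delta_s:X\times\D\to X$ such that
\begin{equation}\label{eq:table}
\delta_s(S_q,d)=S_pu
\end{equation}
whenever $(p,u)$ is the symbolic transition for $q$ and $A_q\cup\{d\}$. Acting on \eqref{eq:table} by $\pi$ gives \eqref{eq:step} for $\eta=\pi|_{A^*}$, and by~\eqref{H} this covers every $\eta$. Thus every \Fra{} automaton is a $G$-DFA over $\D$.

\subsection{Representation of automata}

We now prove Theorem~\ref{thm:main}(d), under weaker assumptions.

\begin{thm}\label{thm:automata}
In a \Fra{} symmetry that admits least supports, every $G$-DFA over $\D$ is isomorphic to a \Fra{} automaton.
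\end{thm}
\begin{proof}
Take one state from each orbit as a control state. Proposition~\ref{prop:orbits} gives each control state $q$ a representation $(A_q,S_q)$ with $A_q=\supp(q)$. It also lets us identify the state space with $X$, and $q$ with $S_q$. The initial state is fixed by $G$, so it is a control state with empty shape. The accepting states form a union of orbits, so they are determined by the accepting control states.

Let $\delta$ be the transition function. For a selected annotation $A_q\cup\{d\}$, write
\[
\delta(S_q,d)=S_pu,\qquad u:A_p\to\U.
\]
Since $\delta$ is equivariant, the stabilizer of $(S_q,d)$ fixes $S_pu$. In particular, $A_q\cup\{d\}$ supports $S_pu$. The least support of $S_pu$ is $u(A_p)$, by \eqref{H} and~\eqref{eq:supp}. Hence $u$ is an embedding into $A_q\cup\{d\}$, and $uS^*\subseteq S_pu$ by Lemma~\ref{lem:annotations}(2). We may therefore take $(p,u)$ as the symbolic transition. By~\eqref{eq:table}, the equivariant functions $\delta$ and $\delta_s$ agree on one element of each orbit, so they are equal.
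\end{proof}

\subsection{Myhill--Nerode theorem}

The \emph{residual} of a language $L$ by a word $w$ is $w^{-1}L=\{v:wv\in L\}$. Two words are Myhill--Nerode equivalent, written $w\equiv_Lw'$, if they give the same residual. The next theorem~\cite[Thms.~3.8 and~5.2]{BKL14} and its proof are valid for any group $G$ of permutations of $\D$.

\begin{thm}\label{thm:MN}
For an equivariant language $L\subseteq\Sigma^*$, the quotient $\Sigma^*/{\equiv_L}$ is orbit finite iff $L$ is recognized by a deterministic $G$-automaton with an orbit finite set of states. If $\Sigma$ is nominal, this automaton can be taken to be a $G$-DFA.
\end{thm}
\begin{proof}
Every $K\subseteq\Sigma^*$ satisfies $(w^{-1}K)\cdot\pi=(w\cdot\pi)^{-1}(K\cdot\pi)$. For $K=L$, this says that $w\mapsto w^{-1}L$ is equivariant. So $\Sigma^*/{\equiv_L}$ is a $G$-set, isomorphic to the set $R$ of residuals of $L$. If $\Sigma$ is nominal then so is $R$, since a support of all letters of $w$ supports $w^{-1}L$. For $w$ a letter, the same identity says that $\delta(K,a)=a^{-1}K$ is equivariant on $R\times\Sigma$. Make $L$ the initial state, and let a residual be accepting if it contains the empty word. The result is a deterministic $G$-automaton for $L$ with state space $R$.

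Conversely, take any deterministic $G$-automaton for $L$, with states $Q$. The function that maps a state to the language accepted from it is equivariant, and its image includes $R$. So $R$ has at most as many orbits as $Q$.
\end{proof}

Theorems \ref{thm:automata} and~\ref{thm:MN}, with the fact that \Fra{} automata are $G$-DFA, give the remaining part~(e) of Theorem~\ref{thm:main}.

\begin{cor}
In a \Fra{} symmetry that admits least supports, an equivariant language $L\subseteq\D^*$ is recognized by a $G$-DFA iff it is recognized by a \Fra{} automaton, iff $\D^*/{\equiv_L}$ is orbit finite. \qed
\end{cor}

\section{Necessity of the assumptions}\label{sec:necessity}

We end by showing that each of the two assumptions is forced by a statement in which we used it.

\begin{prop}
If the conclusion of Proposition~\ref{prop:functions} holds for all representations, then the symmetry is fungible.
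\end{prop}
\begin{proof}
Suppose that $C$ is finite, $c\in C$, and every $\pi\in G$ that fixes $C\setminus\{c\}$ pointwise also fixes $c$. By Lemma~\ref{lem:extension} there is an equivariant function $\sem{C\setminus\{c\},1}\to\sem{C,1}$, where $1$ is the trivial group. But $C$ does not embed into $C\setminus\{c\}$.
\end{proof}

\begin{prop}
If every reachable $G$-DFA over $\D$ is isomorphic to a \Fra{} automaton, then the symmetry admits least supports.
\end{prop}
\begin{proof}
It suffices to show that if nonempty finite sets $C$ and $C'$ support $x$, then so does $C\cap C'$; a support of minimum size is then least. Repeating letters if necessary, choose words $w,w'$ of the same length $n$ whose sets of letters are $C$ and $C'$. Their stabilizers are included in $G_x$. By Lemma~\ref{lem:extension} there are equivariant functions
\[
f,f':\D^n\to (x\cdot G)\cup\{\bot\}\qquad\text{with}\qquad f(w)=f'(w')=x,
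\]
where $\bot$ is a new element fixed by $G$, to which all other orbits are sent.

Consider an automaton, with no accepting states, that cuts its input into blocks of length $n$. Inside a block, it stores the letters of the block read so far, and whether this block is the first one. On completing a block $z$, it enters the state $f(z)$ if the block was the first one, and $f'(z)$ otherwise. From there it begins a new block. Each $\D^k$ is orbit finite, by \eqref{H} and finiteness of the signature, so the reachable part of this automaton is a $G$-DFA. Both $w$ and $w'w'$ lead to the state $x$.

Take an isomorphic \Fra{} automaton, and let $E$ be the content of the configuration that corresponds to $x$. Then $E$ supports $x$. The initial configuration has empty content, and by~\eqref{eq:step} a transition adds to the content at most the letter being read. Reading $w$ shows that $E\subseteq C$, and reading $w'w'$ shows that $E\subseteq C'$. Hence $C\cap C'$ supports $x$.
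\end{proof}

\begin{cor}
A \Fra{} symmetry satisfies all the conclusions of Theorem~\ref{thm:main} if and only if it is well-behaved. \qed
\end{cor}

\end{document}
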